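\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\MaxCSP}{\textsc{Max\ CSP}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\fpl}{f^{\textsf{pl}}}
\newcommand{\fsym}{f^{\textsf{sym}}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Simple Inapproximability For Submodular Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Austrin (2010) proved Unique Games-hardness of approximating
  submodular maximization within $0.695$ in general and within $0.739$
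  for symmetric functions.  His proof rests on two functions that were
  found by linear programming and verified by computer.  We give a short
  proof that can be checked entirely by hand, using two functions given
  by explicit formulas.  The reduction is still deterministic and still
  produces sums of functions of bounded arity, and the constants improve
  slightly, to $0.691$ and $0.7383$.
\end{abstract}

\section{Introduction}

A function $f: 2^{[n]} \to \R^+$ is \emph{submodular} if
$$
f(S \cup T) + f(S \cap T) \le f(S) + f(T)
$$
for all $S, T \subseteq [n]$, and \emph{symmetric} if
$f(S) = f(\overline{S})$ for all $S$.  The cut function of a graph has
both properties, so finding the maximum of such a function is NP-hard,
and one asks for an $\alpha$-approximation: a set whose value is at least
$\alpha$ times the maximum.

When $f$ is accessed through a value oracle, the best possible ratio is
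$1/2$.  The impossibility result, which holds even for symmetric
functions, is due to Feige, Mirrokni and Vondr\'ak \cite{FMV}, and the
matching algorithm to Buchbinder et al.\ \cite{BFNS}.  For explicitly
represented functions, Feige et al.\ obtained NP-hardness within
$3/4+\epsilon$ in general and $5/6+\epsilon$ in the symmetric case.
Austrin \cite{Austrin} lowered these numbers to $0.695$ and
$709/960+\epsilon < 0.739$ by a reduction from Unique Games
\cite{Khot}.  His hard instances are very explicit: for a fixed
submodular $f: \{0,1\}^k \to \R^+$, they have the form
\begin{equation}
  \label{eqn:instance}
  F(x) = \frac{1}{m} \sum_{i=1}^m f(x_{C_i}),
  \qquad C_1, \ldots, C_m \in [n]^k,
\end{equation}
where $x_C = (x_{C(1)}, \ldots, x_{C(k)})$.  As in \cite{Austrin}, the
problem of maximizing such an $F$ over $x \in \{0,1\}^n$ is denoted
$\MaxCSP^+(f)$.

Later, Dobzinski and Vondr\'ak \cite{DV} showed that a
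$(1/2+\epsilon)$-approximation for succinctly represented symmetric
submodular functions would imply $\mathrm{NP} = \mathrm{RP}$.  Their
constant is optimal, but their theorem is incomparable with Austrin's.
It goes through Unique-SAT, and hence through the randomized reduction of
Valiant and Vazirani \cite{VV}, and its functions are evaluated by
running a list-decoding algorithm.  It gives neither a deterministic
reduction nor hardness for instances of the form (\ref{eqn:instance}).
We know of no earlier proof of Austrin's theorems, with these features,
other than the original one.

\subsection{Our Results}

We prove the following two theorems, which contain Theorems~1.1 and~1.2
of \cite{Austrin}.  All reductions are deterministic.

\begin{theorem}
  \label{thm:main1}
  There is a submodular $f: \{0,1\}^{13} \to \R^+$ for which
  $\MaxCSP^+(f)$ is UG-hard to approximate within $0.691$.  In
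  particular, so is submodular maximization.
\end{theorem}

\begin{theorem}
  \label{thm:main2}
  There is a symmetric submodular $f: \{0,1\}^{20} \to \R^+$ for which
  $\MaxCSP^+(f)$ is UG-hard to approximate within $0.7383 < 709/960$.
  In particular, so is symmetric submodular maximization.
\end{theorem}

A proof of the Unique Games Conjecture has recently been announced
\cite{OpenAI}.  We do not use it, but with it ``UG-hard'' can be read as
``NP-hard'' throughout.

\subsection{Our Approach}

The overall plan is Austrin's.  One looks for a submodular function whose
mean under some pairwise independent distribution is much larger than its
mean under every distribution with independent, identically distributed
bits.  The ratio of the two means is then a hardness factor.  The main
difficulty is to find such functions and to prove that they are
submodular.  In \cite{Austrin} they are solutions of linear programs on
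$15$ and $16$ Boolean variables, presented as tables (one with $46$ rows)
and checked by exhaustive computation.

We replace the tables by two formulas.  In the general case we use a
\emph{biased} distribution, coming from the projective plane over $\F_3$.
The function is essentially a multiple of $|S|$ minus the number of lines
inside $S$, and it is submodular because two points lie on only one line.
In the symmetric case we take a parabola in $|S|$ and add a quadratic
bump around each word of a Hadamard code.  The oracle lower bound of
\cite{FMV} likewise adds a quadratic bump to a parabola, around one
hidden cut, and \cite{DV} encodes that cut by a codeword.  Here all the
codewords get a bump at once.  The bumps do not overlap, so submodularity
comes down to two cases.

The passage from pairwise independence to hardness is known
\cite{AM,Austrin,AH}, and we claim no new idea there.  It is derived in
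\cite{Austrin} from Mossel's noise correlation bound \cite{Mossel}.  We
prove it in full by Lindeberg's replacement method, which also underlies
\cite{MOO,Mossel}.  Since we only ever replace bits by bits, no Gaussian
variables or truncation arguments appear.  The only nonelementary result
we quote is the hypercontractive inequality.

\subsection{Organization}

Section~\ref{sect:notation} fixes notation, and
Section~\ref{sect:hardness} states the general hardness theorem.  The two
functions are defined and shown to be submodular in
Section~\ref{sect:construction}.  Their means are computed in
Section~\ref{sect:concrete}, which completes the proofs of
Theorems~\ref{thm:main1} and~\ref{thm:main2}.
Appendix~\ref{sect:hardnessproof} proves the hardness theorem.

\section{Notation and Background}
\label{sect:notation}

We do not distinguish a set from its indicator string.  We write $|x|$
for Hamming weight, $\dist$ for Hamming distance, and $[A]$ for the
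indicator of a statement $A$.

\subsection{Submodularity}

For distinct $i, j \notin S$, put
$$
\Delta_{ij} f(S) = f(S) - f(S \cup \{i\}) - f(S \cup \{j\}) + f(S \cup \{i,j\}).
$$
We call the four sets in this expression the corners of a \emph{square}.
It is standard that $f$ is submodular exactly when all these differences
are at most $0$.  The map $x \mapsto x_C$ commutes with union,
intersection and complement, even if $C$ has repeated entries.  So the
function $F$ in (\ref{eqn:instance}) inherits submodularity and symmetry
from $f$.

\subsection{Probability}

A random string is \emph{$p$-biased} if its bits are independent and each
equals $1$ with probability $p$.  A distribution on $\{0,1\}^k$ is
\emph{pairwise independent with bias $p$} if every two of its coordinates
form a $p$-biased string.

We extend $f: \{0,1\}^k \to \R$ to $[0,1]^k$ as a multilinear polynomial.
Thus $f(a_1, \ldots, a_k)$ is the mean of $f$ on independent bits with
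means $a_1, \ldots, a_k$.  The following is a special case of a known
property of this extension \cite{CCPV}.

\begin{lemma}
  \label{lemma:concave}
  If $f$ is submodular, then $t \mapsto f(t, \ldots, t)$ is concave on
  $[0,1]$.
\end{lemma}

\begin{proof}
  The second derivative is
  $\sum_{i \ne j} \partial_i \partial_j f(t, \ldots, t)$, and each term
  is an average of differences $\Delta_{ij} f(S) \le 0$.
\end{proof}

\section{Hardness from Pairwise Independence}
\label{sect:hardness}

We keep the notation of \cite{Austrin} for the two quantities to be
compared.

\begin{definition}
  For $f: \{0,1\}^k \to \R^+$ and a distribution $\mu$ on $\{0,1\}^k$,
  the \emph{completeness} and the \emph{soundness} are
  $$
  c_\mu(f) = \E_{x \sim \mu}[f(x)]
  \qquad\text{and}\qquad
  s(f) = \max_{t \in [0,1]} s_t(f),
  \quad\text{where } s_t(f) = f(t, \ldots, t).
  $$
\end{definition}

\begin{theorem}
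  \label{thm:ughardness}
  Let $\mu$ be pairwise independent with bias $p \in (0,1)$, with
  rational probabilities.  Let $f: \{0,1\}^k \to \R^+$ and
  $\epsilon > 0$.  It is UG-hard to tell which of the following holds for
  an instance $F$ of $\MaxCSP^+(f)$:
  \begin{description}
  \item[Yes:] $\max F \ge c_\mu(f) - \epsilon$.
  \item[No:] $\max F \le s(f) + \epsilon$.
  \end{description}
\end{theorem}

Hence approximating $\MaxCSP^+(f)$ within any factor larger than
$s(f)/c_\mu(f)$ is UG-hard.  The case $p = 1/2$ is Theorem~3.2 of
\cite{Austrin}, where it is also remarked that other biases are allowed;
see also \cite{AH}.  The proof is in Appendix~\ref{sect:hardnessproof}.

\section{The Construction}
\label{sect:construction}

\subsection{The Asymmetric Case}

Let $P$ be the projective plane over $\F_3$.  Its $13$ points are the
one-dimensional subspaces of $\F_3^3$, and its $13$ lines are the
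two-dimensional subspaces, regarded as sets of points.  Each line has
four points, each point is on four lines, and two distinct points are on
exactly one line.

\begin{definition}
  For $S \subseteq P$, let $L(S)$ be the number of lines contained in
  $S$, and let
  $$
  \fpl(S) = \tfrac{12}{13}\,|S| - L(S) + [S = P].
  $$
\end{definition}

\begin{lemma}
  \label{lemma:plane}
  The function $\fpl$ is submodular and nonnegative.
\end{lemma}

\begin{proof}
  If $\ell$ is the line through $i$ and $j$, then
  $$
  \Delta_{ij} \fpl(S)
  = -\bigl[\ell \subseteq S \cup \{i,j\}\bigr] + \bigl[S \cup \{i,j\} = P\bigr] \le 0.
  $$
  For nonnegativity, first note that $\fpl(P) = 12 - 13 + 1 = 0$.  If $S$
  misses a point $z$, then each point of $S$ is on at most three lines
  contained in $S$, since one of its four lines passes through $z$.
  Hence $4L(S) \le 3|S|$ and $\fpl(S) \ge 0$.
\end{proof}

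For comparison, the formula $\frac{6}{7}|S| - L(S) + [S=P]$ on the plane
over $\F_2$ gives, up to scaling, the seven-variable function $f_3$ of
\cite{Austrin}, which yields only $0.7172$.  Austrin goes on by raising
the dimension, whereas we enlarge the field.

\subsection{Symmetric Functions}

For every prime $r \equiv 3 \pmod 4$ there is a Hadamard matrix of order
$r+1$, that is, a square $\pm 1$ matrix with orthogonal rows
\cite{Paley}.  Take such a matrix $H$ of order $20$, and negate columns
so that its first row is all ones.  Let $\C \subseteq \{0,1\}^{20}$
consist of the $40$ rows of $H$ and $-H$, with $1$ written as $0$ and
$-1$ written as $1$.  Then $\C$ is closed under complement, and distinct
words of $\C$ are at distance at least $10$.  It consists of
$\mathbf{0}$, $\mathbf{1}$ and $38$ words of weight $10$.

Let $d(x)$ be the distance from $x$ to $\C$.  All codewords have even
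weight, so $d(x) \equiv |x| \pmod 2$.

\begin{definition}
  For $x \in \{0,1\}^{20}$, let
  $$
  \fsym(x) = 75 - (|x|-10)^2 + \varphi(x),
  \qquad
  \varphi(x) =
  \begin{cases}
    (5-d(x))^2 & \text{if $d(x) \le 5$,} \\
    0 & \text{if $d(x) > 5$ is odd,} \\
    -1 & \text{if $d(x) > 5$ is even.}
  \end{cases}
  $$
\end{definition}

\begin{lemma}
  \label{lemma:hadamard}
  The function $\fsym$ is symmetric, submodular and nonnegative.
\end{lemma}

\begin{proof}
  Symmetry holds because $d(\overline{x}) = d(x)$.  The term
  $-(|x|-10)^2$ contributes $-2$ to every $\Delta_{ij}$, so for
  submodularity we need $\Delta_{ij}\varphi \le 2$ on every square.

  Suppose first that some corner is within distance $3$ of a codeword
  $w$.  Then all four corners are within distance $5$ of $w$, so $w$ is a
  nearest codeword to each of them, and $\varphi(x) = (5-\dist(x,w))^2$
  at all four.  Since $5 - \dist(x,w)$ is affine in $x$, with
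  coefficients $\pm 1$, we get $\Delta_{ij}\varphi = \pm 2$.

  Otherwise all four corners have $d \ge 4$.  Then $\varphi = 0$ at the
  two corners of odd weight and $\varphi = \pm 1$ at the other two, so
  again $\Delta_{ij}\varphi \le 2$.

  Finally, $\fsym(\mathbf{0}) = \fsym(\mathbf{1}) = 75 - 100 + 25 = 0$,
  and therefore
  $$
  2\fsym(x) = \fsym(x) + \fsym(\overline{x})
  \ge \fsym(\mathbf{0}) + \fsym(\mathbf{1}) = 0. \qedhere
  $$
\end{proof}

Austrin's tabulated function $\fsym_5$ turns out to have a similar shape.
With $d$ the distance to the Hadamard code of length $16$ (including
$\mathbf{0}$ and $\mathbf{1}$), its values are
$\frac{1}{64}\bigl(48 - (|x|-8)^2 + (4-d)\,|4-d|\bigr)$.  We do not need
this fact.

\section{Concrete Bounds}
\label{sect:concrete}

By Theorem~\ref{thm:ughardness} and Lemmas~\ref{lemma:plane}
and~\ref{lemma:hadamard}, it remains to choose $\mu$ and to bound
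$s/c_\mu$ for each of the two functions.

\subsection{Symmetric Functions}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
  Let $\mu$ be uniform on $\C$.  Its coordinates are unbiased, as $\C$ is
  closed under complement, and uncorrelated, as the columns of $H$ are
  orthogonal.  So $\mu$ is pairwise independent with bias $1/2$.  The
  function $\fsym$ equals $100$ on the $38$ codewords of weight $10$ and
  $0$ on the other two, so $c_\mu(\fsym) = 95$.

  The function $t \mapsto s_t(\fsym)$ is concave by
  Lemma~\ref{lemma:concave} and invariant under $t \mapsto 1-t$.  Thus
  $s(\fsym)$ is the mean of $\fsym$ on a uniformly random $x$.  We have
  $\E[(|x|-10)^2] = 5$.  The quantity $\varphi(x) + [\,|x| \text{ is even}\,]$
  equals $26, 16, 10, 4, 2$ for $d(x) = 0,1,2,3,4$, and vanishes for
  $d(x) \ge 5$.  The $40$ balls of radius $4$ around the codewords are
  disjoint, so
  $$
  \E[\varphi] + \frac12
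  = \frac{40}{2^{20}} \left( 26 + 16 \binom{20}{1} + 10 \binom{20}{2}
    + 4 \binom{20}{3} + 2 \binom{20}{4} \right)
  = \frac{40 \cdot 16496}{2^{20}} < 0.63.
  $$
  Hence $s(\fsym) < 75 - 5 + 0.13 = 70.13$, and $70.13/95 < 0.7383$.
\end{proof}

\subsection{Asymmetric Functions}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
  Choose a uniformly random linear form on $\F_3^3$, let $S$ be the set
  of points on which it does not vanish, and let $\mu$ be the
  distribution of $S$.  Distinct points are spanned by linearly
  independent vectors, so $\mu$ is pairwise independent with bias $2/3$.
  A linear form vanishes at some point of every line, so $S$ contains no
  line.  Therefore
  $$
  c_\mu(\fpl) = \tfrac{12}{13} \E[|S|] = 8.
  $$

  Directly from the definition,
  $$
  s_t(\fpl) = 12t - 13t^4 + t^{13}.
  $$
  This is concave by Lemma~\ref{lemma:concave} and has negative
  derivative at $t = 2/3$, so its maximum lies in $[0,2/3]$.  There we
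  have $t^{13} < 0.006$.  Moreover $12t - 13t^4$ is largest when
  $t^3 = 3/13$, where it equals $9t < 9 \cdot 0.6134 < 5.521$.  Hence
  $s(\fpl) < 5.527$, and $5.527/8 < 0.691$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Austrin} P.~Austrin.  Improved inapproximability for submodular
  maximization.  arXiv:1004.3777, 2010.

\bibitem{AH} P.~Austrin and J.~H{\aa}stad.  On the usefulness of
  predicates.  arXiv:1204.5662, 2012.

\bibitem{AM} P.~Austrin and E.~Mossel.  Approximation resistant
  predicates from pairwise independence.  \emph{Computational
  Complexity} 18, 2009.

\bibitem{BFNS} N.~Buchbinder, M.~Feldman, J.~Naor and R.~Schwartz.  A
  tight linear time $(1/2)$-approximation for unconstrained submodular
  maximization.  \emph{SIAM J. Comput.} 44, 2015.

\bibitem{CCPV} G.~Calinescu, C.~Chekuri, M.~P\'al and J.~Vondr\'ak.
  Maximizing a monotone submodular function subject to a matroid
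  constraint.  \emph{SIAM J. Comput.} 40, 2011.

\bibitem{DV} S.~Dobzinski and J.~Vondr\'ak.  From query complexity to
  computational complexity.  In \emph{STOC}, pages 1107--1116, 2012.

\bibitem{FMV} U.~Feige, V.~Mirrokni and J.~Vondr\'ak.  Maximizing
  non-monotone submodular functions.  \emph{SIAM J. Comput.} 40, 2011.
  Preliminary version in \emph{FOCS} 2007.

\bibitem{Khot} S.~Khot.  On the power of unique 2-prover 1-round games.
  In \emph{STOC}, 2002.

\bibitem{KKMO} S.~Khot, G.~Kindler, E.~Mossel and R.~O'Donnell.  Optimal
  inapproximability results for MAX-CUT and other 2-variable CSPs?
  \emph{SIAM J. Comput.} 37, 2007.

\bibitem{KR} S.~Khot and O.~Regev.  Vertex cover might be hard to
  approximate to within $2-\epsilon$.  \emph{J. Comput. Syst. Sci.} 74,
  2008.

\bibitem{Mossel} E.~Mossel.  Gaussian bounds for noise correlation of
  functions.  \emph{Geom. Funct. Anal.} 19, 2010.

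\bibitem{MOO} E.~Mossel, R.~O'Donnell and K.~Oleszkiewicz.  Noise
  stability of functions with low influences: invariance and optimality.
  \emph{Ann. of Math.} 171, 2010.

\bibitem{OD} R.~O'Donnell.  \emph{Analysis of Boolean Functions}.
  Cambridge University Press, 2014.

\bibitem{OpenAI} OpenAI.  The Unique Games Theorem.  Preprint,
  \texttt{github.com/openai/math}, September 2026.

\bibitem{Paley} R.~E.~A.~C. Paley.  On orthogonal matrices.  \emph{J.
  Math. Phys.} 12, 1933.

\bibitem{VV} L.~Valiant and V.~Vazirani.  NP is as easy as detecting
  unique solutions.  \emph{Theoret. Comput. Sci.} 47, 1986.

\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:ughardness}}
\label{sect:hardnessproof}

By scaling, we may assume that $f$ takes values in $[0,1]$.  Fix a
rational $\rho \in (0,1)$ with $k(1-\rho^2) \le \epsilon/2$.

\subsection{Background: Noise, Influences and Replacement}

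Means and norms of functions on $\{0,1\}^R$ are taken with respect to the
$p$-biased distribution.  Let $T_\rho g(x)$ be the mean of $g(y)$, where
$y$ is obtained by resampling each bit of $x$ with bias $p$,
independently with probability $1-\rho$.  Let $D_i g(x)$ be the value of
$g$ with $x_i$ set to $1$ minus its value with $x_i$ set to $0$.  Then
$T_{\rho^2} = T_\rho T_\rho$ and $D_i T_\rho = \rho\, T_\rho D_i$.  The
\emph{influence} of coordinate $i$ is
$$
I_i(g) = \| D_i T_\rho g \|_2^2,
$$
which is a convex function of $g$.

\begin{theorem}[Hypercontractivity {\cite[Chapter 10]{OD}}]
  \label{thm:hyper}
  If $q > 2$ and $\rho \le (q-1)^{-1/2} \min(p,1-p)^{1/2-1/q}$, then
  $\|T_\rho g\|_q \le \|g\|_2$ for all $R$ and all $g: \{0,1\}^R \to \R$.
\end{theorem}

The bound on $\rho$ tends to $1$ as $q \to 2$, so we can fix a
$q \in (2,3]$ for which it holds.  Put $\beta = q/2 - 1 \in (0,1/2]$,
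$\sigma^2 = p(1-p)$ and $K = \sigma^{-2}(1-\rho^2)^{-1}$.  None of these
constants depends on $R$.

\begin{lemma}
  \label{lemma:influence}
  Every $g: \{0,1\}^R \to [0,1]$ satisfies
  $$
  \sum_i I_i(g) \le K
  \qquad\text{and}\qquad
  \sum_i \E\bigl[|D_i T_{\rho^2} g|^3\bigr] \le K \max_i I_i(g)^\beta.
  $$
\end{lemma}

\begin{proof}
  Expand $g$ in the orthonormal basis $\prod_{i \in S} (x_i - p)/\sigma$,
  with coefficients $\hat g(S)$.  Then
  $I_i(g) = \sigma^{-2} \sum_{S \ni i} \rho^{2|S|} \hat g(S)^2$.  The
  first bound follows from $|S|\rho^{2|S|} \le (1-\rho^2)^{-1}$ and
  $\sum_S \hat g(S)^2 \le 1$.  For the second, the function
  $D_i T_{\rho^2} g = \rho\, T_\rho (D_i T_\rho g)$ takes values in
  $[-1,1]$, so Theorem~\ref{thm:hyper} gives
  $$
  \E\bigl[|D_i T_{\rho^2} g|^3\bigr] \le \|D_i T_{\rho^2} g\|_q^q
  \le \|D_i T_\rho g\|_2^q = I_i(g)^{1+\beta}.
  $$
  Now sum over $i$ and use the first bound.
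\end{proof}

Let $X$ be a random $k \times R$ matrix whose columns are independent
samples from $\mu$, and let $x^1, \ldots, x^k$ be its rows.

\begin{lemma}
  \label{lemma:replacement}
  Every $h: \{0,1\}^R \to [0,1]$ satisfies
  $$
  \E_X\bigl[f(h(x^1), \ldots, h(x^k))\bigr]
  \le s(f) + 3^k \sum_i \E\bigl[|D_i h|^3\bigr].
  $$
\end{lemma}

\begin{proof}
  Replace the columns of $X$, one at a time, by independent $p$-biased
  strings.  At every stage each row is $p$-biased.  At the end the rows
  are independent, so by multilinearity the expectation has become
  $s_t(f) \le s(f)$, where $t = \E[h]$.

  Consider the step that replaces column $i$.  Call this column $z$ and
  condition on all the others.  Then $h(x^j) = a_j + b_j z_j$, where
  $a_j \in [0,1]$ and $b_j = D_i h(x^j) \in [-1,1]$ do not depend on $z$.
  Since $f$ is multilinear,
  $$
  f(a_1 + b_1 z_1, \ldots, a_k + b_k z_k)
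  = \sum_{J \subseteq [k]} \partial_J f(a) \prod_{j \in J} b_j \prod_{j \in J} z_j,
  $$
  and $|\partial_J f(a)| \le 2^{|J|}$, as $\partial_J f(a)$ is a signed
  sum of $2^{|J|}$ values of $f$.  By pairwise independence, the
  replacement does not change the mean of a term with $|J| \le 2$.  It
  changes the mean of any other term by at most
  $2^{|J|} \prod_{j \in J} |b_j|$.  For three distinct
  $j_1, j_2, j_3 \in J$ we have
  $$
  \prod_{j \in J} |b_j| \le |b_{j_1} b_{j_2} b_{j_3}|
  \le \tfrac13 \bigl(|b_{j_1}|^3 + |b_{j_2}|^3 + |b_{j_3}|^3\bigr),
  $$
  and the average of the right side over the other columns is
  $\E[|D_i h|^3]$.  Since $\sum_J 2^{|J|} = 3^k$, the step changes the
  expectation by at most $3^k \E[|D_i h|^3]$.
\end{proof}

\subsection{The Reduction}

A \emph{unique game} consists of a bipartite graph on $U \cup V$, regular
on the side $U$, and a permutation $\pi_e$ of $[R]$ for each edge $e$.  A
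labeling $\ell: U \cup V \to [R]$ satisfies $e = (u,v)$ if
$\ell(u) = \pi_e(\ell(v))$.  The \emph{value} of the game is the largest
fraction of edges that one labeling satisfies.  The Unique Games
Conjecture \cite{Khot,KR} states that for every $\gamma > 0$ there is an
$R$ for which it is NP-hard to distinguish value at least $1-\gamma$ from
value at most $\gamma$.  A problem is \emph{UG-hard} if, for some
$\gamma > 0$ and every fixed $R$, this gap problem reduces to it in
polynomial time.  We choose $\gamma$ so that
$$
k\gamma \le \epsilon/2
\qquad\text{and}\qquad
3^k K (K\gamma)^\beta \le \epsilon.
$$

We use the long code reduction in the style of \cite{KKMO}.  The
variables of $F$ are the pairs in $V \times \{0,1\}^R$, so an assignment
is a family of functions $g_v: \{0,1\}^R \to \{0,1\}$.  For an edge
$e = (u,v)$, write $g_e(y) = g_v(y_{\pi_e(1)}, \ldots, y_{\pi_e(R)})$.
The value of $F$ on the assignment is the expected outcome of the
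following experiment.
\begin{enumerate}
\item Pick $u \in U$ and then edges $e_1, \ldots, e_k$ at $u$, uniformly
  and independently.
\item Pick the matrix $X$ as above.  Obtain $y^1, \ldots, y^k$ from its
  rows by resampling each entry with bias $p$, independently with
  probability $1-\rho^2$.
\item Output $f(g_{e_1}(y^1), \ldots, g_{e_k}(y^k))$.
\end{enumerate}
The probabilities in step 2 are rational constants.  So, by listing all
outcomes with the appropriate multiplicities, we can write $F$ in the
form (\ref{eqn:instance}) in deterministic polynomial time.

\paragraph{Completeness.}
Suppose that $\ell$ satisfies a $1-\gamma$ fraction of the edges, and set
$g_v(y) = y_{\ell(v)}$.  Except with probability at most
$k\gamma + k(1-\rho^2) \le \epsilon$, all of $e_1, \ldots, e_k$ are
satisfied and no entry of column $\ell(u)$ is resampled.  In that case
$f$ is applied to column $\ell(u)$ of $X$.  This column has distribution
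$\mu$, so $F \ge c_\mu(f) - \epsilon$.

\paragraph{Soundness.}
Suppose that the game has value at most $\gamma$, and fix any assignment.
For $u \in U$, let $g_u$ be the average of $g_e$ over the edges $e$ at
$u$, and let $\tau_u = \max_i I_i(g_u)$.

We first bound $\E_u[\tau_u]$.  Give $u$ a label $\ell(u)$ that attains
$\tau_u$.  Give each $v \in V$ a random label, equal to $j$ with
probability at least $I_j(g_v)/K$; this is possible by
Lemma~\ref{lemma:influence}.  Since $I_j(g_v) = I_{\pi_e(j)}(g_e)$, an
edge $e = (u,v)$ is satisfied with probability at least
$I_{\ell(u)}(g_e)/K$.  By convexity, the average of this over the edges
at $u$ is at least $\tau_u/K$.  Hence $\E_u[\tau_u] \le K\gamma$.

Given $u$ and $X$, the $k$ bits $g_{e_j}(y^j)$ are independent, with
means $h_u(x^j)$, where $h_u = T_{\rho^2} g_u$.
Lemmas~\ref{lemma:replacement} and~\ref{lemma:influence} and Jensen's
inequality now give
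\begin{align*}
  F = \E_u \E_X \bigl[ f(h_u(x^1), \ldots, h_u(x^k)) \bigr]
  &\le s(f) + 3^k K \E_u\bigl[\tau_u^\beta\bigr] \\
  &\le s(f) + 3^k K (K\gamma)^\beta \le s(f) + \epsilon.
\end{align*}
This proves Theorem~\ref{thm:ughardness}. \qed

\end{document}
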